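\documentclass[11pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\Db}{\mathcal{D}^b}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tSO}{\widetilde{\mathrm{SO}}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SO}{SO}
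\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\FM}{FM}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Jac}{J}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}

\title[Jacobians of elliptic K3 and abelian surfaces]{Fourier--Mukai partners and Jacobians of elliptic K3 and abelian surfaces of arbitrary Picard rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which Fourier--Mukai partners of a complex elliptic K3 or abelian surface are coprime Jacobians of that surface, in every Picard rank and with no generality assumption. The answer is a divisibility condition on the Mukai vector, and it does not depend on the elliptic fibration. In particular, we find exactly the complex K3 surfaces for which a question of Hassett and Tschinkel has a positive answer. Meinsma and Shinder had done this for very general K3 surfaces of Picard rank two. For K3 surfaces we also give a necessary and sufficient condition over every subfield of $\CC$.
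\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the work of Mukai and Orlov \cite{Muk87, Orl97}, the Fourier--Mukai partners of a complex K3 surface $X$ are the two-dimensional fine moduli spaces of stable sheaves on $X$. Thus each partner is described by a Mukai vector $(r,D,s)\in \Z\oplus\NS(X)\oplus\Z$. The same holds for abelian surfaces \cite{BM01}.

An elliptic fibration $f\colon X\to C$ provides particularly concrete moduli spaces, the Jacobians $\Jac^j(X)$, which compactify the families of degree $j$ line bundles on the fibres. When $j$ is prime to the multisection index of $f$, the surface $\Jac^j(X)$ is called a \emph{coprime Jacobian}, and it is a Fourier--Mukai partner of $X$ \cite{Bri98}.

\begin{question}\label{q:HT}
For which elliptic surfaces do the coprime Jacobians exhaust the Fourier--Mukai partners?
\end{question}

Hassett and Tschinkel asked whether this is so for all elliptic K3 surfaces \cite[Question 20]{HT17}. Among relatively minimal complex elliptic surfaces, it can fail only for K3 and abelian surfaces \cite{BM01}.

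Meinsma and Shinder \cite[Theorem 1.2]{MS24} studied K3 surfaces of Picard rank two, where $\NS(X)$ has a Gram matrix $\left(\begin{smallmatrix}2d&t\\t&0\end{smallmatrix}\right)$. They showed that a fixed fibration yields all partners if $\gcd(d,t)=1$, and that the two fibrations together do so if $\gcd(d,t)$ is a prime power. In the other cases they found partners which are not Jacobians, provided that $X$ is very general or that $\gcd(d,t)$ has at least seven distinct prime factors. They left the abelian case open. In higher rank, it is known that a K3 surface with an elliptic fibration admitting a section has no non-trivial partners \cite{HLOY04}, and that its twisted partners are relative Jacobians \cite{Ma10}. Jacovskis and Meinsma \cite{JM26} extended the method of \cite{MS24} to a particular family of Picard rank three.

Our answer is given in terms of the integer
\[
m=m(X)=\gcd\{D^2/2 \mid D\in\NS(X)\},
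\]
which equals $\gcd(d,t)$ in rank two. A correction is needed at the prime $2$. Let $T=T(X)$ be the transcendental lattice and $G_X$ its group of Hodge isometries. We call $X$ \emph{exceptional} if $m$ is even and the $G_X$-invariant subspace of the $\F_2$-vector space $T/(T\cap 2T^*)$ has odd dimension. For an elliptic K3 surface this forces $|G_X|\in\{8,16,32\}$ and Picard rank $2$, $6$ or $10$. In rank two it is equivalent to $|G_X|=8$ (Propositions \ref{prop:delta} and \ref{prop:rank2}). We put
\[
m_0=\begin{cases}\text{the odd part of $m$}&\text{if $X$ is exceptional,}\\ m&\text{otherwise,}\end{cases}
\]
and write $\omega(m_0)$ for the number of distinct primes dividing $m_0$.

\begin{theorem}[See Theorem \ref{thm:classes} and Corollary \ref{cor:K3}]\label{thm:K3-intro}
Let $X$ be a complex projective K3 surface of any Picard rank, and let $f$ be any elliptic fibration on $X$.
\begin{enumerate}
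\item[(i)] A Fourier--Mukai partner of $X$ with Mukai vector $(r,D,s)$ is isomorphic to a coprime Jacobian of $f$ if and only if $m_0\mid r$ or $m_0\mid s$.
\item[(ii)] If $m_0$ is $1$ or a prime power, then all Fourier--Mukai partners of $X$ are coprime Jacobians of $f$.
\item[(iii)] Otherwise, some Fourier--Mukai partner of $X$ is not a Jacobian of any elliptic fibration on $X$. More precisely, being a coprime Jacobian of one another is an equivalence relation on the partners of $X$, with exactly $2^{\omega(m_0)-1}$ classes.
\end{enumerate}
\end{theorem}

In particular, all elliptic fibrations on $X$ have the same coprime Jacobians up to isomorphism of surfaces, even if their multisection indices differ. Already in rank two the theorem sharpens \cite{MS24}. One fibration suffices in the prime power case, and the bound of seven primes becomes three. The new bound is optimal: there are K3 surfaces with $\NS(X)\simeq U(34)$ all of whose partners are Jacobians. Corollary \ref{cor:rank2} lists all such cases.

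For abelian surfaces the symmetry between $r$ and $s$ is lost.

\begin{theorem}[See Corollary \ref{cor:abelian}]\label{thm:ab-intro}
Let $f$ be an elliptic fibration on a complex abelian surface $X$. A Fourier--Mukai partner with Mukai vector $(r,D,s)$ is isomorphic to a coprime Jacobian of $f$ if and only if $m_0\mid r$, and the partners form $2^{\omega(m_0)}$ classes up to coprime Jacobians. The following are equivalent:
\begin{enumerate}
\item[(i)] all Fourier--Mukai partners of $X$ are coprime Jacobians of $f$;
\item[(ii)] the dual surface $\widehat X$ is a coprime Jacobian of $f$;
\item[(iii)] $m=1$, or $X$ is the unique abelian surface with $\NS(X)\simeq U(2)$ and $|G_X|=8$.
\end{enumerate}
\end{theorem}

The proof in \cite{MS24} classifies all elliptic fibrations on all partners by subgroups of the discriminant group. We avoid such a classification, and work with orbits of isotropic vectors in the Mukai lattice, as Ma does in \cite{Ma09}. Each prime factor of $m$ divides exactly one of $r$ and $s$, and we call the resulting collection of signs the \emph{type} of $(r,D,s)$. In Picard rank one this is the invariant which distinguishes the partners \cite{Ogu02, HLOY03}. The main step (Theorem \ref{thm:orbit}) shows that a vector of the same type as the class of a point can be moved to $(0,F,j)$, for any prescribed isotropic class $F$. It rests on strong approximation and on the fact that varying $j$ accounts for all the spinor norms that are needed. The use of local determinants and spinor norms in such problems goes back to Eichler and Kneser, and was developed for discriminant forms by Miranda and Morrison \cite{MM09}.

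The remaining difficulty is that Hodge isometries can change the type. We express this change through Dickson invariants. Apart from reversing all signs at once, a Hodge isometry turns out to affect only the sign at $2$. This is the source of the exceptional surfaces.

\subsection*{Applications}
Hassett and Tschinkel posed their question over non-closed fields, with a view to rational points. Theorem \ref{thm:k} gives a necessary and sufficient condition for K3 surfaces over any subfield $k\subset\CC$. It has the following consequence. Here $m_k$ is defined in the same way as $m$, using the Galois invariant classes in $\NS(X_{\ol k})$.

\begin{theorem}[See Corollary \ref{cor:k}]\label{thm:k-intro}
Let $f\colon X\to C$ be an elliptic K3 surface over $k\subset\CC$, and assume that $m_k$ is $1$ or a prime power. Then every Fourier--Mukai partner $Y$ of $X$ over $k$ is $k$-isomorphic to a coprime Jacobian of $f$. Consequently $X(k)$ is non-empty (resp.\ Zariski dense) if and only if $Y(k)$ is.
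\end{theorem}

The hypothesis holds, for instance, if the multisection index is a prime power, or if $X$ has a polarisation of degree at most $10$ over $k$. The earlier result \cite[Section 5.4]{MS24} requires geometric Picard rank two and a condition on automorphisms. It also follows that an elliptic K3 surface of multisection index at most $4$ has no non-trivial partners over $k$. The case of index one answers \cite[Question 18]{HT17} for subfields of $\CC$.

\subsection*{Structure of the paper}
Section \ref{sec:prelim} collects the facts we use about lattices and surfaces. Section \ref{sec:isotropic} is purely lattice-theoretic and contains the main step. In Section \ref{sec:hodge} we compute the action of Hodge isometries on types and study exceptional surfaces. The theorems above are proved in Section \ref{sec:main}.

\section{Preliminary results}\label{sec:prelim}

\subsection{Lattices}
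Lattices are even and non-degenerate. We write $q(x)=x^2/2$, $L_p=L\otimes\Z_p$, and $A_L=L^*/L$ for the discriminant group. The hyperbolic plane is denoted by $U$. Let $m(L)$ be the greatest common divisor of the values of $q$ on $L$. It divides every product $x\cdot y=q(x+y)-q(x)-q(y)$.

Let $\tSO(L)$ be the group of isometries of determinant one which act trivially on $A_L$, and define $\tSO(L_p)$ in the same way. An isometry of $L_\Q$ lies in $\tSO(L)$ if and only if it lies in $\tSO(L_p)$ for all $p$. We use two results of Nikulin \cite[Corollary 1.5.2, Proposition 1.6.1, Theorem 1.14.2]{Nik80}.
\begin{enumerate}
\item[(N1)] Realising $N$ and $T$ as orthogonal complements of each other in a unimodular lattice amounts to choosing an isometry $A_N\simeq A_T(-1)$. A pair in $O(N)\times O(T)$ extends to that lattice if and only if the two actions on the discriminant group agree.
\item[(N2)] If $N=U\oplus L$, then $O(N)\to O(A_N)$ is surjective.
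\end{enumerate}

Let $V$ be an even-dimensional quadratic space over a field, with non-degenerate bilinear form. The \emph{Dickson invariant} of $g\in O(V)$ is
\[
\Delta(g|V)=(-1)^{\rk(g-1)}.
\]
A \emph{Lagrangian} of $V$ is a subspace of half the dimension on which the quadratic form vanishes. If Lagrangians exist, then every subspace on which the form vanishes is contained in one. This applies to $\Lambda/p\Lambda$ when $\Lambda$ is a sum of copies of $U$ and $E_8(-1)$.
\begin{enumerate}
\item[(D1)] The map $\Delta$ is a homomorphism, equal to the determinant in characteristic different from $2$. If $M$ is a Lagrangian, then $\Delta(g|V)=(-1)^{\dim M/(M\cap gM)}$ \cite[Chapter 11]{Tay92}.
\item[(D2)] If $\Lambda$ is unimodular and $g\in O(\Lambda)$, then $\Delta(g|\Lambda/p\Lambda)=\det g$ for every prime $p$, including $2$. Indeed, the Dickson invariant is a morphism of group schemes $O(\Lambda)\to\Z/2\Z$ over $\Z$ \cite[Appendix C.2]{Con14}, and $\operatorname{Spec}\Z$ is connected.
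\end{enumerate}

Finally, let $\Af$ be the ring of finite ad\`eles of $\Q$, so that $\Af^*=\Q^*\widehat\Z^*$.

\begin{theorem}[Strong approximation, {\cite[104:4]{OMe63}}]\label{thm:SA}
Let $L$ be an indefinite lattice of rank at least $3$. If all components of $y\in\SO(L_\Af)$ have trivial spinor norm, then $y$ lies in the closure of $\SO(L_\Q)$.
\end{theorem}

\subsection{K3 and abelian surfaces}\label{ssec:surfaces}
Until Section \ref{ssec:k}, $X$ is a complex projective K3 or abelian surface, of Picard rank $\rho$. The group $G_X$ is cyclic of even order $n$, and the minimal polynomial of a generator on $T(X)$ is the $n$-th cyclotomic polynomial. See \cite[Section 3.3]{Huy16}; the argument there also applies to abelian surfaces.

The Mukai lattice is $\tH(X)=\Z\oplus H^2(X,\Z)\oplus\Z$, with $q(r,x,s)=q(x)-rs$ and its usual Hodge structure. Its algebraic part is $N(X)=\Z\oplus\NS(X)\oplus\Z$, and $e=(0,0,1)$ is the class of a point.

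Let $\FM(X)$ be the set of isomorphism classes of Fourier--Mukai partners of $X$. A partner $Y$ is a surface of the same kind as $X$, and an equivalence $\Phi\colon\Db(Y)\to\Db(X)$ induces a Hodge isometry $\Phi^H\colon \tH(Y)\to\tH(X)$. We call $v=\Phi^H(e)$ a \emph{Mukai vector of $Y$}. It satisfies
\begin{equation}\label{eq:standard}
v^2=0,\qquad v\cdot N(X)=\Z.
\end{equation}
Conversely, every $v=(r,D,s)\in N(X)$ with $r>0$ satisfying \eqref{eq:standard} is a Mukai vector of a partner, namely of the moduli space of stable sheaves of class $v$ for a generic polarisation. Moreover, two K3 surfaces, or two abelian surfaces, are partners if and only if their transcendental lattices are Hodge isometric. For these facts see \cite{Muk78, Muk87, Orl97} and \cite[Theorem 5.1 and its proof]{BM01}.

For abelian surfaces $Y$ and $X$, an isomorphism $H^1(Y,\Z)\simeq H^1(X,\Z)$ respecting the orientations identifies their cohomology rings. Since $\SL_4(\Z)$ acts on $H^2$ with determinant one, an isometry $H^2(Y,\Z)\to H^2(X,\Z)$ or $\tH(Y)\to\tH(X)$ has a well-defined determinant. Shioda's Torelli theorem says that $Y\simeq X$ if there is a Hodge isometry $H^2(Y,\Z)\to H^2(X,\Z)$ of determinant one \cite[Theorem 1]{Shi78}.

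The next lemma belongs to the known description of equivalences by spin representations (see \cite{GLO01}, and \cite{CLZ26} for twisted surfaces). We include a proof of the form we need.

\begin{lemma}\label{lem:det}
If $\Phi\colon\Db(Y)\to\Db(X)$ is an equivalence between abelian surfaces, then $\det\Phi^H=1$.
\end{lemma}

\begin{proof}
For $0\ne u\in H^1(Y,\Q)$, the subspace $M_u=u\wedge H^{\mathrm{odd}}(Y,\Q)$ is a Lagrangian of $\tH(Y)_\Q$. These subspaces are permuted transitively by $\SL_4(\Q)$, and likewise on $X$. By (D1), a rational isometry $\psi\colon\tH(Y)_\Q\to\tH(X)_\Q$ has determinant one if $\psi(M_u)\cap M_{u'}=0$ for some $u,u'$.

Put $Z=Y\times X$. By \cite[Corollary 2.13, Proposition 3.2]{Orl02}, the kernel of $\Phi$ is a sheaf $\EE$ up to shift, and $t_a^*\EE\simeq\EE\otimes P$ for all $(a,P)$ in a four-dimensional abelian subvariety of $Z\times\widehat Z$. The shift has determinant one and can be ignored.

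Suppose that $\EE$ has rank $r>0$. Taking determinants shows that the subvariety meets $0\times \widehat Z$ in a finite group, so it surjects onto $Z$. Hence $\EE$ is a semi-homogeneous bundle, and $\operatorname{ch}\EE=r\exp(c_1(\EE)/r)$ \cite{Muk78}. Choose a basis $u_1,\dots,u_4$ of $H^1(Y,\Q)$ and write the K\"unneth decomposition as
\[
c_1(\EE)/r=B+\sum_i u_i\otimes u_i'+B'.
\]
Multiplication by $\exp B$ or $\exp B'$ is a unipotent isometry. So it suffices to consider the isometry $\psi$ given by the correspondence $r\exp(\sum u_i\otimes u'_i)$. It sends each monomial in the $u_i$ to a multiple of the complementary monomial in the $u'_i$. As $\psi(1)\neq0$, the $u'_i$ form a basis. Thus $\psi(M_{u_1})\cap M_{u'_1}=0$, as required.

In general, after tensoring with a line bundle on $X$ we may assume that the last component of $\Phi^H(e)$ is non-zero. The composite of $\Phi$ with the Poincar\'e equivalence then has a kernel of non-zero rank. We apply the previous case to this composite and to the Poincar\'e equivalence itself.
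\end{proof}

Let $\Gamma_X$ be the group of all Hodge isometries of $\tH(X)$ if $X$ is a K3 surface, and the group of those of determinant one if $X$ is abelian. For K3 surfaces the following is standard, see \cite{Ma09}.

\begin{lemma}\label{lem:torelli}
Two partners $Y,Y'$ of $X$ with Mukai vectors $v,v'$ are isomorphic if and only if $v'\in\Gamma_Xv$.
\end{lemma}

\begin{proof}
Let $\Phi,\Phi'$ be the equivalences defining $v,v'$. An isomorphism $\beta\colon Y\to Y'$ gives an autoequivalence $\Phi'\beta_*\Phi^{-1}$. Its action sends $v$ to $v'$, and lies in $\Gamma_X$ by Lemma \ref{lem:det}.

Conversely, let $\gamma v=v'$ with $\gamma\in\Gamma_X$. Then $(\Phi'^H)^{-1}\gamma\Phi^H$ sends $e$ to $e$. On $e^\perp/\Z e$ it induces a Hodge isometry $H^2(Y,\Z)\to H^2(Y',\Z)$, which has determinant one in the abelian case. The Torelli theorem gives $Y\simeq Y'$.
\end{proof}

\subsection{Elliptic fibrations and Jacobians}\label{ssec:jac}
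Elliptic fibrations are not required to have a section. The surface $X$ admits one if and only if $\NS(X)$ contains a non-zero isotropic class. By Witt cancellation $\NS(Y)_\Q\simeq\NS(X)_\Q$ for every partner $Y$, so the partners of an elliptic surface are elliptic.

Let $f\colon X\to C$ be an elliptic fibration with fibre class $F$. Its multisection index $t$ is defined by $F\cdot\NS(X)=t\Z$; note that $m\mid t$. The Jacobian $\Jac^j(X)$ is the relatively minimal elliptic surface over $C$ whose generic fibre is $\Pic^j$ of the generic fibre of $f$. We have
\begin{equation}\label{eq:jac}
\Jac^1(X)\simeq X,\qquad \Jac^{j+t}(X)\simeq\Jac^j(X)\simeq\Jac^{-j}(X).
\end{equation}
If $\gcd(j,t)=1$, then $\Jac^j(X)$ is a partner of $X$ with Mukai vector $(0,F,j)$ \cite[Theorem 5.3]{Bri98}. If $X$ is a K3 surface, no other Jacobian is a partner \cite[Theorem 5.1]{MS24}.

\section{Isotropic vectors}\label{sec:isotropic}

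In this section $L$ is any non-zero lattice, and $N=\Z\oplus L\oplus\Z$ with $q(r,D,s)=q(D)-rs$. We put $e=(0,0,1)$ and $e^*=(-1,0,0)$, so that $e\cdot e^*=1$. Following the terminology of \cite{Ma09} for cusps, we call $v\in N$ \emph{standard} if $v^2=0$ and $v\cdot N=\Z$.

\subsection{The type of a standard vector}
Let $\Sigma$ be the set of primes dividing $m(L)$. The radical of the quadratic form on $N/pN$ consists of the $x$ with $q(x)=0$ and $x\cdot N=0$ modulo $p$. It is contained in $L/pL$, with equality exactly when $p\in\Sigma$. So $\Sigma$ is the set of primes for which this radical has codimension two, and it depends only on $N$.

For $p\in\Sigma$, let $\ol N_p$ be the quotient of $N/pN$ by its radical. This is a plane with quadratic form $-rs$, and it has two isotropic lines. A standard vector $(r,D,s)$ spans one of them. In other words, $p$ divides exactly one of $r$ and $s$.

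\begin{definition}
The type of a standard vector $v=(r,D,s)$ is the element $\eps(v)\in\{\pm1\}^\Sigma$ with $\eps_p(v)=1$ if $p\mid r$, and $\eps_p(v)=-1$ if $p\mid s$.
\end{definition}

Two standard vectors have the same type if and only if they span the same line in every $\ol N_p$. This relation is preserved by any isometry between two lattices of the form $\Z\oplus L\oplus\Z$. For $\gamma\in O(N)$ we put $\eps_p(\gamma)=\Delta(\gamma|\ol N_p)$. By (D1), this is $-1$ exactly when $\gamma$ exchanges the two isotropic lines. Hence
\begin{equation}\label{eq:eps}
\eps(\gamma v)=\eps(\gamma)\eps(v).
\end{equation}

\begin{lemma}\label{lem:alltypes}
Let $H\in L$ satisfy $H^2>0$. Every element of $\{\pm1\}^\Sigma$ is the type of a standard vector $(r,H,s)$ with $r,s$ positive and coprime.
\end{lemma}

\begin{proof}
Each $p\in\Sigma$ divides $q(H)$. Write $q(H)=rs$, where $s$ is the largest divisor of $q(H)$ composed of primes at which the prescribed sign is $-1$.
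\end{proof}

\subsection{Local orbits}
For $B\in L_p$ and $\lambda\in\Z_p^*$, the following maps belong to $\tSO(N_p)$:
\begin{align*}
E_B(r,D,s)&=(r,\ D+rB,\ s+D\cdot B+rq(B)),\\
E'_B(r,D,s)&=(r+D\cdot B+sq(B),\ D+sB,\ s),\\
\sigma_\lambda(r,D,s)&=(\lambda^{-1}r,\ D,\ \lambda s).
\end{align*}
The first two are Eichler transvections. We use the same notation over $\Q$ and $\Af$.

\begin{lemma}\label{lem:local}
If $v$ is standard and $\eps(v)=1$, then $v\in\tSO(N_p)\,e$ for every prime $p$.
\end{lemma}

\begin{proof}
Write $v=(r,D,s)$. If $p\nmid s$, then $v=E'_{D/s}\sigma_s(e)$. If $p\mid s$, it is enough to find $B\in L$ such that $\ell(B)=D\cdot B+rq(B)$ is prime to $p$, because the first case then applies to $E_B(v)$.

Suppose that $p\mid\ell(B)$ for all $B\in L$. If $p\mid r$, then $D\cdot L\subset p\Z$ and so $v\cdot N\subset p\Z$, which is impossible. Thus $p\nmid r$. The identity
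\[
\ell(B+B')-\ell(B)-\ell(B')=rB\cdot B'
\]
shows that $p$ divides all products in $L$. In particular $p\mid D\cdot B$, and hence $p\mid q(B)$, for all $B$. So $p\in\Sigma$ and $\eps_p(v)=-1$, contrary to the assumption.
\end{proof}

\subsection{Global orbits}
Assume now that $L$ contains a non-zero isotropic vector $F$. Choose an isotropic $F^*\in L_\Q$ with $F\cdot F^*=1$. Let $\tau(\lambda)$ be the isometry which multiplies $F$ by $\lambda$, multiplies $F^*$ by $\lambda^{-1}$, and fixes $\langle F,F^*\rangle^\perp$. It is a product of the reflections in $F+F^*$ and $\lambda F+F^*$, so its spinor norm is $\lambda$.

\begin{lemma}\label{lem:adelic}
For every open subgroup $K'\subset\SO(L_\Af)$ we have
\[
\SO(L_\Af)=\SO(L_\Q)\cdot\tau(\widehat\Z^*)\cdot K'.
\]
\end{lemma}

\begin{proof}
If $\rk L=2$, then $\SO(L_\Af)=\tau(\Af^*)$, and the claim follows from $\Af^*=\Q^*\widehat\Z^*$.

Let $\rk L\ge3$ and $x\in\SO(L_\Af)$. For almost all $p$, the spinor norm of $x_p$ is represented by a unit \cite[92:5]{OMe63}. So the spinor norms of the $x_p$ are represented by an id\`ele $a\lambda$, with $a\in\Q^*$ and $\lambda\in\widehat\Z^*$. Theorem \ref{thm:SA} applies to $y=\tau(a)^{-1}x\tau(\lambda)^{-1}$, and gives $h\in\SO(L_\Q)$ with $h^{-1}y\in\tau(\lambda)K'\tau(\lambda)^{-1}$. Then $x\in\tau(a)h\,\tau(\lambda)K'$.
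\end{proof}

\begin{theorem}\label{thm:orbit}
Let $F\in L$ be a non-zero isotropic vector and let $n\ge1$. For every standard $v\in N$ with $\eps(v)=1$, there is a positive integer $j$ prime to $n$ such that
\[
(0,F,j)\in\tSO(N)\,v.
\]
\end{theorem}

\begin{proof}
Let $K=\prod_p\tSO(N_p)$. This is an open subgroup of $\SO(N_\Af)$, and $K\cap\SO(N_\Q)=\tSO(N)$. Let $S$ be the stabiliser of $e$ in the algebraic group $\SO(N_\Q)$. It is the semidirect product of the vector group $R=\{E_B\}$ and $\SO(L_\Q)$. The projection $x\mapsto\ol x$ to the second factor is given by the action on $e^\perp/e$. Put $K_S=K\cap S(\Af)$.

\emph{Step 1: a double coset which determines the orbit.}
By Lemma \ref{lem:local} there is $\kappa\in K$ with $\kappa e=v$. By Witt's theorem there is $g\in O(N_\Q)$ with $ge=v$. Composing with a reflection of $L_\Q$ if necessary, we may assume $\det g=1$. The class
\[
c(v)=[g^{-1}\kappa]\in S(\Q)\backslash S(\Af)/K_S
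\]
does not depend on these choices.

Suppose that $c(v')=c(v)$ for another standard vector $v'$ of type $1$. In the evident notation, $g'^{-1}\kappa'=hg^{-1}\kappa u$ with $h\in S(\Q)$ and $u\in K_S$. Then
\[
g'hg^{-1}=\kappa'u^{-1}\kappa^{-1}
\]
lies in $\SO(N_\Q)\cap K=\tSO(N)$ and sends $v$ to $v'$. It therefore suffices to find $j$ with $c(0,F,j)=c(v)$.

\emph{Step 2: a representative of $c(v)$.}
Any $x\in S(\Af)$ has the same double coset as $\ol x$. Indeed, write $x=u\ol x$ with $u\in R(\Af)$. Since $R(\Q)$ is dense in $R(\Af)$, we have $u=u_0u_1$ with $u_0\in R(\Q)$ and $u_1\in\ol xK_S\ol x^{-1}$, so that $x\in u_0\ol xK_S$. Lemma \ref{lem:adelic}, applied to $K'=K\cap\SO(L_\Af)$, now gives $\lambda\in\widehat\Z^*$ with
\[
c(v)=[\tau(\lambda)].
\]

\emph{Step 3: the choice of $j$.}
Replace $n$ by a multiple such that $nF^*\in L$, and such that $\tau(\mu)\in K$ for all $\mu\in\widehat\Z^*$ with $\mu\equiv1\pmod n$. Choose a positive integer $j\equiv\lambda\pmod n$; it is prime to $n$. Put $w=(0,F,j)=F+je$. The ideal $w\cdot N$ contains $j$ and $n$, so $w$ is standard. Clearly $\eps(w)=1$.

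We compute $c(w)$. The planes $\Pi=\langle e,F\rangle$ and $\Pi^*=\langle e^*,F^*\rangle$ are totally isotropic and dual to each other. A linear automorphism $a$ of $\Pi$ thus extends uniquely to an isometry $\iota(a)$ which preserves $\Pi^*$ and fixes $(\Pi\oplus\Pi^*)^\perp$. This isometry has determinant one. Define $a$ and $b$ by
\[
a(e)=w,\quad a(F)=F,\qquad\qquad b(e)=w,\quad b(F)=-e.
\]
We take $g=\iota(a)=E'_{F/j}\sigma_j$. For $p\nmid j$, the second expression shows that $g\in\tSO(N_p)$, and we take $\kappa_p=g$. For $p\mid j$ we have $p\nmid n$, so $e,F,e^*,F^*$ span a unimodular sublattice of $N_p$. As $b\in\SL_2(\Z)$, it follows that $\iota(b)\in\tSO(N_p)$, and we take $\kappa_p=\iota(b)$.

For $p\mid j$, the element $g^{-1}\kappa_p=\iota(a^{-1}b)$ fixes $e$ and sends $F$ to $(F-e)/j$. Its action on $e^\perp/e$ is therefore $\tau(1/j)$. By Step 2 we get $c(w)=[\tau(\nu)]$, where $\nu_p=1/j$ for $p\mid j$ and $\nu_p=1$ otherwise. Multiplying on the left by $\tau(j)\in S(\Q)$ gives $c(w)=[\tau(j\nu)]$. Finally, $j\nu\in\widehat\Z^*$ and $j\nu\equiv j\equiv\lambda\pmod n$. Hence $c(w)=[\tau(\lambda)]=c(v)$.
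\end{proof}

\section{Hodge isometries}\label{sec:hodge}

\subsection{The action on types}\label{ssec:action}
Let $\Lambda$ be $U^{\oplus3}$ or the K3 lattice. Let $L\subset\Lambda$ be a non-zero primitive sublattice with orthogonal complement $T$. We keep the notation of Section \ref{sec:isotropic}, and view $N$ inside $\widetilde\Lambda=\Z\oplus\Lambda\oplus\Z$.

Let $p\in\Sigma$. The quadratic form vanishes on $W=L/pL\subset\Lambda/p\Lambda$. The orthogonal of $W$ contains $T/pT$, and equals it by a dimension count. So $W$ is the radical of $T/pT$, and
\[
V_p=(T/pT)/W=T/(T\cap pT^*)
\]
is a non-degenerate quadratic space of even dimension $\rk\Lambda-2\rk L$. We define a homomorphism
\[
\delta\colon O(T)\to\{\pm1\}^\Sigma,\qquad \delta_p(g)=\Delta(g|V_p).
\]

\begin{lemma}\label{lem:dickson}
If $\gamma\in O(\widetilde\Lambda)$ preserves $N$, then
\[
\eps(\gamma|_N)=\det(\gamma)\,\delta(\gamma|_T).
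\]
Every $g\in O(T)$ extends to such a $\gamma$, and the determinant of $\gamma$ can be prescribed.
\end{lemma}

\begin{proof}
Fix $p\in\Sigma$ and work in $\widetilde\Lambda/p\widetilde\Lambda$. The subspace $W$ is the radical of $N/pN$, so $\gamma$ preserves it. We have $W^\perp=N/pN+T/pT$, which gives a $\gamma$-invariant orthogonal decomposition $W^\perp/W=\ol N_p\oplus V_p$. Choose a Lagrangian $M\supset W$. Then $\gamma M\supset W$, and $M/W$ is a Lagrangian of $W^\perp/W$. By (D2) and (D1),
\[
\det\gamma=(-1)^{\dim M/(M\cap\gamma M)}=\Delta(\gamma|W^\perp/W)=\eps_p(\gamma|_N)\,\delta_p(\gamma|_T).
\]
An extension of $g$ exists by (N1) and (N2). Composing it with $(r,x,s)\mapsto(s,x,r)$ changes its determinant.
\end{proof}

Taking $L=\NS(X)$, and noting that any extension of an element of $G_X$ is a Hodge isometry, we obtain
\begin{equation}\label{eq:image}
\eps(\Gamma_X)=\begin{cases}\pm\delta(G_X)&\text{if $X$ is a K3 surface,}\\ \phantom{\pm}\delta(G_X)&\text{if $X$ is abelian.}\end{cases}
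\end{equation}

\subsection{Exceptional surfaces}
Let $g$ be a generator of $G_X$. For even $m$ the space $V_2$ has even dimension. So $X$ is exceptional, as defined in the introduction, if and only if $2\in\Sigma$ and $\delta_2(g)=-1$.

\begin{proposition}\label{prop:delta}
Let $X$ be an elliptic K3 or abelian surface.
\begin{enumerate}
\item[(i)] For every odd $p\in\Sigma$, the character $\delta_p$ is trivial on $G_X$.
\item[(ii)] If $X$ is an exceptional K3 surface, then $(\rho,|G_X|)$ is one of $(2,8)$, $(6,8)$, $(10,8)$, $(6,16)$, $(6,32)$. If $X$ is an exceptional abelian surface, then $(\rho,|G_X|)=(2,8)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) A power of $g$ equals $-1$, so $g$ has no non-zero fixed vector in $V_p$. Thus $\rk(g-1)=\dim V_p$ is even.

(ii) Let $n=|G_X|$. If $n$ is not a power of $2$, then it is not a prime power, and the $n$-th cyclotomic polynomial has value $1$ at $1$. Then $g-1$ is invertible on $T$, and $\delta_2(g)=1$. If $n=2$, then $g$ acts trivially on $V_2$. If $n=4$, then $g^2=-1$ gives $x\cdot gx=0$ for all $x\in T$. The form $x\cdot(g-1)y$ on $V_2$ is then alternating, so $g-1$ has even rank.

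Hence $n=2^a$ with $a\ge3$, and $2^{a-1}$ divides $\rk T$. We have $\rho\ge2$ because $X$ is elliptic, and $2\rho\le\rk\Lambda$ because $\dim V_2\ge0$. So $11\le\rk T\le20$ for a K3 surface, and $3\le\rk T\le4$ for an abelian surface. This leaves the listed pairs.
\end{proof}

\subsection{Exceptional surfaces of Picard rank two}
Put $\zeta=\exp(\pi i/4)$ and $\OO=\Z[\zeta]$. The ring $\OO$ is a principal ideal domain, and $\varpi=1-\zeta$ satisfies $\varpi^4\OO=2\OO$.

\begin{proposition}\label{prop:rank2}
An elliptic K3 or abelian surface $X$ of Picard rank two is exceptional if and only if $|G_X|=8$. In that case $\NS(X)\simeq U(2n)$, where every prime factor of $n$ is congruent to $1$ modulo $8$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:delta}, we only have to consider a surface with $|G_X|=8$. Letting $\zeta$ act as $g$ makes $T$ a free $\OO$-module of odd rank $c$, namely $5$ or $1$. Choose a basis $H,F$ of $\NS(X)$ with $H^2=2d$, $H\cdot F=t>0$ and $F^2=0$. The group $A=A_T\simeq A_{\NS(X)}(-1)$ is isomorphic to $\Z/a\Z\oplus\Z/(t^2/a)\Z$, where $a=\gcd(2d,t)$.

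Let $W=(T\cap2T^*)/2T\simeq A[2]$ be the radical of the bilinear form on $T/2T$, and put $V=(T/2T)/W$. The dimension of $W$ is $0$ or $2$, according as $t$ is odd or even. From $g^4=-1$ we get $x\cdot g^2x=0$ and $x\cdot g^3x=-x\cdot gx$. Hence
\[
x\cdot\varpi^3x\equiv x\cdot(1+g+g^2+g^3)x=x^2\equiv0\pmod2.
\]
So the form $x\cdot\varpi^3y$ on $V$ is alternating, and $\varpi^3$ has even rank on $V$. On $T/2T$, the image of $\varpi^3$ is the space of $g$-invariants, of dimension $c$. Thus the rank of $\varpi^3$ on $V$ is $c-\dim W^g$, and $\dim W^g$ is odd. It follows that $\dim W=2$ and that $g$ acts non-trivially on $A[2]$.

The $2$-primary part of $A$ is a sum of modules $\OO/\varpi^i\OO$. Since $A[2]=A[\varpi^4]$ has length two, all the exponents $i$ are at most two. So this part equals $A[2]$, and $t\equiv2\pmod4$. Its non-zero elements are $F/2$, $H/2$ and $(H+F)/2$, on which $q$ takes the values $0$, $d/4$ and $(d+t)/4$ modulo $\Z$. For odd $d$ these values are distinct, and $g$ would act trivially. Hence $d$ and $m$ are even, and $V=V_2$.

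As $\varpi^2W=0$, we have $W\subset\varpi T/2T$. Therefore
\[
\dim V^g=\dim V/\varpi V=\dim T/\varpi T=c
\]
is odd, and $X$ is exceptional.

Now let $p$ be an odd prime factor of $t$. Write the $p$-primary part of $A$ as $A^{(p)}\simeq\Z/p^\alpha\Z\oplus\Z/p^\beta\Z$ with $\alpha\le\beta$. The discriminant pairing multiplied by $p^{\beta-1}$ is a $g$-invariant symmetric form on $A^{(p)}/pA^{(p)}$. If $\alpha<\beta$, it has rank one, and $g$ acts by $\pm1$ on the quotient by its radical. This contradicts $g^4=-1$. So $\alpha=\beta$, which means that the $p$-part of $t$ divides $d$.

We conclude that $t\mid d$, so $\NS(X)\simeq U(t)$. The form above then makes $A^{(p)}/pA^{(p)}$ a hyperbolic plane over $\F_p$, on which $g$ has order $8$. An isometry of this plane is either an involution or of the form $\operatorname{diag}(\lambda,\lambda^{-1})$ with $\lambda\in\F_p^*$. Hence $p\equiv1\pmod8$.
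\end{proof}

\begin{proposition}\label{prop:exist}
Let $n\ge1$ be an integer all of whose prime factors are congruent to $1$ modulo $8$. There exist exceptional K3 surfaces and exceptional abelian surfaces with $\NS(X)\simeq U(2n)$. For $n=1$, any two such abelian surfaces are derived equivalent.
\end{proposition}

\begin{proof}
Give $\OO$ the $\zeta$-invariant quadratic form $q(x)=\Tr_{\Q(\sqrt2)/\Q}\bigl(x\ol x/(2\sqrt2)\bigr)$. In coordinates,
\[
q(x_0+x_1\zeta+x_2\zeta^2+x_3\zeta^3)=(x_1-x_3)(x_0+x_2)+2x_2x_3,
\]
so this lattice is $U\oplus U(2)$.

Each prime $p\mid n$ splits completely in $\OO$. Choose a prime $\mathfrak p$ above it, and let $T\subset\OO$ be the ideal $\prod\mathfrak p^{v_p(n)}$. The four factors of $\OO\otimes\Z_p\simeq\Z_p^4$ are isotropic lines, and complex conjugation pairs them into two orthogonal hyperbolic planes. Passing to $T$ multiplies one of these lines by $p^{v_p(n)}$. Hence $T$ has signature $(2,2)$ and the discriminant form of $U(2n)\simeq U(-2n)$. Multiplication by $\zeta$ is an isometry $g$ of $T$ with $g^4=-1$.

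For K3 surfaces, replace $T$ by $T\oplus E_8(-1)^{\oplus2}$. In the usual coordinates on $E_8$, extend $g$ by
\[
(x_1,\dots,x_8)\mapsto(-x_4,x_1,x_2,x_3,-x_8,x_5,x_6,x_7).
\]
By (N1), in both cases $T$ is the orthogonal complement of a primitive copy of $U(2n)$ in $\Lambda$.

The $\zeta$-eigenspace of $g$ in $T_\CC$ is totally isotropic, and contains vectors $\sigma$ with $\sigma\cdot\ol\sigma>0$. Its Galois conjugates span $T_\CC$, so a very general such $\sigma$ is orthogonal to no non-zero vector of $T$. By the surjectivity of the period map \cite{Huy16, Shi78}, $\sigma$ is the period of a K3 surface or complex torus $X$ with $\NS(X)=U(2n)$ and $g\in G_X$. This surface is projective and elliptic. The order of $G_X$ is divisible by $8$, and its Euler function divides $20$. So $|G_X|=8$, and $X$ is exceptional.

Finally, let $X$ be any exceptional abelian surface with $\NS(X)\simeq U(2)$. Choose the generator of $G_X$ which acts on $H^{2,0}$ by $\zeta$. Then $T(X)\simeq\OO$, with the form $\Tr\bigl(ax\ol x/(2\sqrt2)\bigr)$ for some $a\in\Q(\sqrt2)$. Integrality at $x=1$ and $x=1+\zeta$ gives $a\in\Z[\sqrt2]$. The discriminant is $4$, so $a$ is a unit. The form is positive on the real plane underlying $H^{2,0}\oplus H^{0,2}$ and negative on its complement, so $a$ is totally positive. As $1+\sqrt2$ has norm $-1$, the unit $a$ is a square in $\Z[\sqrt2]$. Changing the generator of the module, we may take $a=1$. Thus $T(X)$ is unique up to Hodge isometry.
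\end{proof}

\section{Derived equivalent surfaces and Jacobians}\label{sec:main}

\subsection{Fourier--Mukai partners in arbitrary rank}
By Lemma \ref{lem:torelli} and \eqref{eq:eps}, taking the type of a Mukai vector defines a map
\[
\ol\eps\colon\FM(X)\to\{\pm1\}^\Sigma/\eps(\Gamma_X).
\]
Let $\Sigma_0$ be the set of primes dividing $m_0$. By Proposition \ref{prop:delta}(i), the group $\delta(G_X)$ is generated by the sign change at $2$ if $X$ is exceptional, and is trivial otherwise. So \eqref{eq:image} gives
\begin{equation}\label{eq:target}
\{\pm1\}^\Sigma/\eps(\Gamma_X)=\begin{cases}\{\pm1\}^{\Sigma_0}/\pm1&\text{if $X$ is a K3 surface,}\\ \{\pm1\}^{\Sigma_0}&\text{if $X$ is abelian.}\end{cases}
\end{equation}

\begin{theorem}\label{thm:classes}
Let $X$ be an elliptic K3 or abelian surface. The map $\ol\eps$ is surjective. Let $Y,Y'\in\FM(X)$, and let $\phi$ be any elliptic fibration on $Y$. Then $Y'$ is isomorphic to a coprime Jacobian of $\phi$ if and only if $\ol\eps(Y')=\ol\eps(Y)$.
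\end{theorem}

\begin{proof}
Surjectivity follows from Lemma \ref{lem:alltypes} and the existence of moduli spaces recalled in Section \ref{ssec:surfaces}.

Let $F$ be the fibre class and $t$ the multisection index of $\phi$. Let $\psi\colon\tH(Y)\to\tH(X)$ be induced by an equivalence, and put $v=\psi(e)$. If $Y'\simeq\Jac^j(Y)$ with $j$ prime to $t$, then $\psi(0,F,j)$ is a Mukai vector of $Y'$. The vectors $e$ and $(0,F,j)$ have the same type in $N(Y)$, so their images have the same type in $N(X)$.

Conversely, assume $\ol\eps(Y')=\ol\eps(Y)$, and let $v'\in N(X)$ be a Mukai vector of $Y'$. Choose $\gamma\in\Gamma_X$ with $\eps(\gamma v')=\eps(v)$. Then $\psi^{-1}\gamma v'$ has the same type as $e$ in $N(Y)$. By Theorem \ref{thm:orbit}, there are $\gamma'\in\tSO(N(Y))$ and $j$ prime to $t$ with
\[
\gamma'\psi^{-1}\gamma v'=(0,F,j).
\]
By (N1), $\gamma'$ extends by the identity on $T(Y)$ to an element of $\Gamma_Y$. Then $\psi\gamma'\psi^{-1}\gamma$ lies in $\Gamma_X$, and it sends $v'$ to the Mukai vector $\psi(0,F,j)$ of $\Jac^j(Y)$. Lemma \ref{lem:torelli} gives $Y'\simeq\Jac^j(Y)$.
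\end{proof}

Thus being a coprime Jacobian is an equivalence relation on $\FM(X)$, and its classes are indexed by \eqref{eq:target}. For a standard vector $v=(r,D,s)$, the integer $m$ divides $rs=q(D)$, and each of its prime factors divides only one of $r$ and $s$. Hence
\begin{equation}\label{eq:divides}
m_0\mid r\iff\eps(v)|_{\Sigma_0}=1,\qquad m_0\mid s\iff\eps(v)|_{\Sigma_0}=-1.
\end{equation}

\begin{corollary}\label{cor:K3}
Let $f$ be an elliptic fibration on a K3 surface $X$. A partner with Mukai vector $(r,D,s)$ is a coprime Jacobian of $f$ if $m_0\mid r$ or $m_0\mid s$. Otherwise it is not a Jacobian of any elliptic fibration on $X$. The number of partners up to coprime Jacobians is $1$ if $m_0=1$, and $2^{\omega(m_0)-1}$ if $m_0>1$.
\end{corollary}

\begin{proof}
Combine Theorem \ref{thm:classes} with \eqref{eq:target} and \eqref{eq:divides}. A Jacobian which is a partner is necessarily coprime, as recalled in Section \ref{ssec:jac}.
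\end{proof}

This proves Theorem \ref{thm:K3-intro}. In rank two it takes the following form.

\begin{corollary}\label{cor:rank2}
Let $X$ be a K3 surface whose N\'eron--Severi lattice has Gram matrix $\left(\begin{smallmatrix}2d&t\\t&0\end{smallmatrix}\right)$, and fix an elliptic fibration on it. All partners of $X$ are coprime Jacobians of this fibration if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $\gcd(d,t)$ is $1$ or a prime power;
\item[(ii)] $|G_X|=8$ and $\NS(X)\simeq U(2p^b)$, for a prime $p\equiv1\pmod8$ and some $b\ge1$.
\end{enumerate}
Case (ii) occurs for all such $p$ and $b$.
\end{corollary}

\begin{proof}
We have $m=\gcd(d,t)$. Apply Corollary \ref{cor:K3} and Propositions \ref{prop:rank2} and \ref{prop:exist}.
\end{proof}

\begin{example}
Elliptic K3 surfaces with a partner which is not a Jacobian exist exactly in Picard ranks $2\le\rho\le11$. Indeed, $m>1$ forces $2\rho\le22$ by Section \ref{ssec:action}. For $2\le\rho\le11$, the lattice $U(15)\oplus\langle-30\rangle^{\oplus(\rho-2)}$ embeds primitively in the K3 lattice \cite[Theorem 1.12.4]{Nik80}, so it is the N\'eron--Severi lattice of some K3 surface. Every such surface is elliptic and has $m_0=15$.
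\end{example}

\subsection{Abelian surfaces}

\begin{corollary}\label{cor:abelian}
There is a unique abelian surface $X_0$ with $\NS(X_0)\simeq U(2)$ and $|G_{X_0}|=8$, and Theorem \ref{thm:ab-intro} holds.
\end{corollary}

\begin{proof}
The criterion $m_0\mid r$ and the number of classes follow from Theorem \ref{thm:classes}, \eqref{eq:target} and \eqref{eq:divides}. The dual surface has Mukai vector $(1,0,0)$. So each of the conditions (i) and (ii) of Theorem \ref{thm:ab-intro} is equivalent to $m_0=1$.

If $m_0=1$ and $m>1$, then $X$ is exceptional and $m$ is a power of $2$. By Propositions \ref{prop:delta} and \ref{prop:rank2}, this happens exactly when $\NS(X)\simeq U(2)$ and $|G_X|=8$. By Proposition \ref{prop:exist}, such a surface $X_0$ exists, and any other one is a partner of $X_0$. All partners of $X_0$ are coprime Jacobians, since $m_0=1$. The multisection index is $2$, so they are isomorphic to $X_0$ by \eqref{eq:jac}.
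\end{proof}

\subsection{K3 surfaces over non-closed fields}\label{ssec:k}
Let $k\subset\CC$ be a subfield, $\ol k$ its algebraic closure in $\CC$, and $\Gal=\Gal(\ol k/k)$. Let $f\colon X\to C$ be an elliptic K3 surface over $k$. The base $C$ may be a conic without rational points. The multisection index $t$ is now the least positive degree of a divisor on the generic fibre. Jacobians are defined as in Section \ref{ssec:jac}, and \eqref{eq:jac} holds over $k$. Let $\FM_k(X)$ be the set of $k$-isomorphism classes of K3 surfaces whose derived category is $k$-linearly equivalent to that of $X$.

We apply Sections \ref{sec:isotropic} and \ref{ssec:action} to the sublattice
\[
L_k=\NS(X_{\ol k})^{\Gal}\subset H^2(X_\CC,\Z).
\]
It is primitive and contains the class $F$ of a geometric fibre. It is non-degenerate because it contains an ample class. Write $m_k$, $\Sigma_k$, $N_k$ and $T_k$ for the associated objects. Again $m_k\mid t$.

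Fix a prime $\ell$. Through \'etale cohomology, $\Gal$ acts on $\tH(X_\CC)\otimes\Z_\ell$; we use the Tate twists for which cycles defined over $k$ are invariant. Call an isometry \emph{equivariant} if it commutes with this action. The lattice $N_k$ consists of the invariant Hodge classes, so equivariant Hodge isometries respect it. Let $\Gamma_k$ and $G_k$ be the groups of equivariant Hodge isometries of $\tH(X_\CC)$ and of $T_k$. Any extension of an element of $G_k$ to $\tH(X_\CC)$ lies in $\Gamma_k$. So Lemma \ref{lem:dickson} gives $\eps(\Gamma_k)=\pm\delta(G_k)$.

A $k$-linear equivalence induces an equivariant Hodge isometry, see \cite[Section 1]{HT17}. Hence each $Y\in\FM_k(X)$ has a Mukai vector which is standard in $N_k$. The next lemma supplies the geometric input of Theorem \ref{thm:classes} over $k$. Its first part uses the descent argument of \cite[Lemma 5]{HT17}.

\begin{lemma}\label{lem:k}
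\leavevmode
\begin{enumerate}
\item[(i)] Two surfaces $Y,Y'\in\FM_k(X)$ are $k$-isomorphic if and only if their Mukai vectors lie in the same $\Gamma_k$-orbit.
\item[(ii)] If $j>0$ is prime to $t$, then $\Jac^j(X)$ lies in $\FM_k(X)$ and has Mukai vector $(0,F,j)$.
\item[(iii)] Every element of $\{\pm1\}^{\Sigma_k}$ is the type of a Mukai vector of some $Y\in\FM_k(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A $k$-isomorphism gives the required element of $\Gamma_k$, as in Lemma \ref{lem:torelli}. Conversely, an element of $\Gamma_k$ relating the two vectors gives an equivariant Hodge isometry $\psi\colon H^2(Y_\CC,\Z)\to H^2(Y'_\CC,\Z)$.

Let $\mathcal W$ be the group generated by $-1$ and the reflections in $(-2)$-classes of $\NS(Y'_\CC)$. There is a unique $w\in\mathcal W$ such that $w\psi$ maps the ample cone to the ample cone. The Galois action normalises $\mathcal W$ and preserves both ample cones. By uniqueness, $w$ is equivariant. By the Torelli theorem, $w\psi$ is induced by a unique isomorphism $Y_\CC\to Y'_\CC$. This isomorphism is defined over $\ol k$, as K3 surfaces have no non-zero vector fields. Its Galois conjugates induce the same map on cohomology, so they are equal to it. Hence it descends to $k$.

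For (ii) and (iii) we use the following standard construction. Let $H$ be an ample line bundle on $X$, and let $v\in N_k$ be isotropic. Assume that the values of the corresponding Hilbert polynomial $P$ have greatest common divisor $1$. Then $H$-semistable sheaves of class $v$ are stable, and their moduli space $M$, if non-empty, is a K3 surface over $k$ \cite{Muk87}. The moduli stack is a $\mathbb G_m$-gerbe over $M$. Determinants of cohomology give line bundles on it of all weights $P(i)$, and hence one of weight one. So a universal sheaf exists over $k$, cf.\ \cite[Section 4.6]{HL10}. It induces an equivalence, since it does so over $\CC$.

(ii) Start with a divisor of fibre degree $t$, and add a large multiple of $j$ times an ample divisor. This gives an ample $H$ with $H\cdot F$ prime to $j$. The construction applies to $v=(0,F,j)$, for which $P(i)=(H\cdot F)i+j$. The surface $M$ contains the relative $\Pic^j$ of the smooth fibres of $f$ as an open subset. So $M$ and $\Jac^j(X)$ are birational K3 surfaces over $k$, and therefore isomorphic.

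(iii) Take any ample line bundle $H$ on $X$, and $v=(r,H,s)$ as in Lemma \ref{lem:alltypes}. Then
\[
P(0)=r+s,\qquad P(\pm1)=r+s+rs(r\pm2).
\]
Since $r+s$ is prime to $rs$, a common prime factor of these values divides $r+s$, $r-2$ and $r+2$. It would equal $2$ and divide both $r$ and $s$, which is impossible. The moduli space is non-empty by \cite[Theorem 10.2.7]{Huy16}, so the construction applies.
\end{proof}

\begin{theorem}\label{thm:k}
Let $f\colon X\to C$ be an elliptic K3 surface over $k\subset\CC$. The type defines a surjection
\[
\FM_k(X)\to\{\pm1\}^{\Sigma_k}/\pm\delta(G_k).
\]
Let $Y,Y'\in\FM_k(X)$, and let $\phi$ be an elliptic fibration on $Y$ over $k$. Then $Y'$ is $k$-isomorphic to a coprime Jacobian of $\phi$ if and only if $Y$ and $Y'$ have the same image. In particular, all partners of $X$ over $k$ are coprime Jacobians of $f$ if and only if $\pm\delta(G_k)=\{\pm1\}^{\Sigma_k}$.
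\end{theorem}

\begin{proof}
The map is well defined by Lemma \ref{lem:k}(i), and surjective by Lemma \ref{lem:k}(iii). By \eqref{eq:jac} it suffices to consider Jacobians of positive degree, whose Mukai vectors are given by Lemma \ref{lem:k}(ii). Every element of $\tSO(N_k(Y))$ extends by the identity on $T_k(Y)$ to an equivariant Hodge isometry. The proof of Theorem \ref{thm:classes} therefore applies, with $N_k$, $\Gamma_k$ and Lemma \ref{lem:k}(i) in place of $N$, $\Gamma_X$ and Lemma \ref{lem:torelli}.
\end{proof}

\begin{corollary}\label{cor:k}
Assume that $m_k$ is $1$ or a prime power, and let $Y\in\FM_k(X)$. Then $Y$ is $k$-isomorphic to a coprime Jacobian of $f$, and $X(k)$ is non-empty (resp.\ Zariski dense) if and only if $Y(k)$ is. If $t\le4$, then the assumption holds and $Y\simeq X$.
\end{corollary}

\begin{proof}
The first claim follows from Theorem \ref{thm:k}, since $|\Sigma_k|\le1$. By the same theorem, $X$ is in turn a coprime Jacobian of $Y$. For $j>0$, sending a point $x$ of a fibre to the divisor class $jx$ defines a dominant rational map $X\dashrightarrow\Jac^j(X)$. So $X$ and $Y$ dominate each other over $k$. This gives the claim on density. The claim on existence of points follows from the Lang--Nishimura theorem, as in \cite{HT17, MS24}.

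If $t\le4$, then $m_k\le4$ is $1$ or a prime power. Every $j$ prime to $t$ is congruent to $\pm1$ modulo $t$, so $Y\simeq X$ by \eqref{eq:jac}.
\end{proof}

\begin{thebibliography}{HLOY04}

\bibitem[Bri98]{Bri98} T.~Bridgeland, \emph{Fourier--Mukai transforms for elliptic surfaces}, J. Reine Angew. Math. 498 (1998), 115--133.

\bibitem[BM01]{BM01} T.~Bridgeland and A.~Maciocia, \emph{Complex surfaces with equivalent derived categories}, Math. Z. 236 (2001), 677--697; see also arXiv:1909.08968.

\bibitem[CLZ26]{CLZ26} Z.~Chen, Z.~Li and R.~Zhang, \emph{Bloch's conjecture for equivalences between twisted abelian surfaces and applications}, arXiv:2606.22323.

\bibitem[Con14]{Con14} B.~Conrad, \emph{Reductive group schemes}, in: Autour des sch\'emas en groupes I, Panor. Synth\`eses 42/43, Soc. Math. France, 2014.

\bibitem[GLO01]{GLO01} V.~Golyshev, V.~Lunts and D.~Orlov, \emph{Mirror symmetry for abelian varieties}, J. Algebraic Geom. 10 (2001), 433--496.

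\bibitem[HT17]{HT17} B.~Hassett and Y.~Tschinkel, \emph{Rational points on K3 surfaces and derived equivalence}, in: Brauer groups and obstruction problems, Progr. Math. 320, Birkh\"auser, 2017; arXiv:1411.6259.

\bibitem[HLOY03]{HLOY03} S.~Hosono, B.~H.~Lian, K.~Oguiso and S.-T.~Yau, \emph{Fourier--Mukai partners of a K3 surface of Picard number one}, Contemp. Math. 322, Amer. Math. Soc., 2003; arXiv:math/0211249.

\bibitem[HLOY04]{HLOY04} S.~Hosono, B.~H.~Lian, K.~Oguiso and S.-T.~Yau, \emph{Fourier--Mukai number of a K3 surface}, CRM Proc. Lecture Notes 38, Amer. Math. Soc., 2004.

\bibitem[Huy16]{Huy16} D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem[HL10]{HL10} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, second edition, Cambridge University Press, 2010.

\bibitem[JM26]{JM26} A.~Jacovskis and R.~Meinsma, \emph{Categorical Torelli theorems for higher Picard rank Fano double covers}, arXiv:2604.12453.

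\bibitem[Ma09]{Ma09} S.~Ma, \emph{Fourier--Mukai partners of a K3 surface and the cusps of its K\"ahler moduli}, Internat. J. Math. 20 (2009); arXiv:0804.4047.

\bibitem[Ma10]{Ma10} S.~Ma, \emph{On the $0$-dimensional cusps of the K\"ahler moduli of a K3 surface}, Math. Ann. 348 (2010); arXiv:0812.4132.

\bibitem[MS24]{MS24} R.~Meinsma and E.~Shinder, \emph{Derived equivalence for elliptic K3 surfaces and Jacobians}, Int. Math. Res. Not. 2024, no.~13, 10139--10164. Numbering as in arXiv:2303.16638.

\bibitem[MM09]{MM09} R.~Miranda and D.~R.~Morrison, \emph{Embeddings of integral quadratic forms}, manuscript, 2009.

\bibitem[Muk78]{Muk78} S.~Mukai, \emph{Semi-homogeneous vector bundles on an abelian variety}, J. Math. Kyoto Univ. 18 (1978), 239--272.

\bibitem[Muk87]{Muk87} S.~Mukai, \emph{On the moduli space of bundles on K3 surfaces I}, in: Vector bundles on algebraic varieties (Bombay, 1984), Oxford University Press, 1987, 341--413.

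\bibitem[Nik80]{Nik80} V.~V.~Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. 14 (1980), 103--167.

\bibitem[Ogu02]{Ogu02} K.~Oguiso, \emph{K3 surfaces via almost-primes}, Math. Res. Lett. 9 (2002), 47--63.

\bibitem[OMe63]{OMe63} O.~T.~O'Meara, \emph{Introduction to quadratic forms}, Springer, 1963.

\bibitem[Orl97]{Orl97} D.~Orlov, \emph{Equivalences of derived categories and K3 surfaces}, J. Math. Sci. 84 (1997), 1361--1381.

\bibitem[Orl02]{Orl02} D.~Orlov, \emph{Derived categories of coherent sheaves on abelian varieties and equivalences between them}, Izv. Math. 66 (2002), 569--594.

\bibitem[Shi78]{Shi78} T.~Shioda, \emph{The period map of abelian surfaces}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 25 (1978), 47--59.

\bibitem[Tay92]{Tay92} D.~E.~Taylor, \emph{The geometry of the classical groups}, Heldermann, 1992.

\end{thebibliography}
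\end{document}
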